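\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Sup-norms of cusp forms of large level without a trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that an $L^2$-normalized cuspidal Hecke eigenform of square-free level $N$ and archimedean parameter $t$ satisfies $\|f\|_{\infty} \ll t^{\ast} N^{-1/16}\log(2t^{\ast}N)$, where $t^{\ast} = 1+|t|$. This contains the theorem of Blomer and Holowinsky, for Maa{\ss} forms and holomorphic forms with any even character. No trace formula, spectral decomposition, Bessel function or $L$-function enters the argument.
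\end{abstract}

\maketitle

\section{Introduction}

Consider a cusp form $f$ for $\Gamma = \Gamma_0(N)$, scaled so that
\begin{displaymath}
  \|f\|_2^2 = \int_{\Gamma\backslash\mathbb{H}} |f|^2\, d\mu = 1, \qquad d\mu = \frac{dx\,dy}{y^2}.
\end{displaymath}
Here $f$ is either a weight zero Maa{\ss} form with Laplace eigenvalue $1/4+t^2$, or $f = y^{k/2}F$ with $F$ holomorphic of even weight $k \geq 2$, in which case we set $t = (k-1)/2$. In both cases let $t^{\ast} = 1+|t|$. For a Hecke eigenform of square-free level and bounded $t$, the Fourier expansion gives $\|f\|_{\infty} \ll_{\varepsilon} N^{\varepsilon}$, and the sup-norm problem in the level aspect asks for a power saving. The first one was obtained by Blomer and Holowinsky \cite[Theorem 1]{BH}, who showed
\begin{equation}\label{BH}
  \|f\|_{\infty} \ll (t^{\ast})^{11/2} N^{-1/37}
\end{equation}
for real $t$ and any even character, with an absolute implied constant. Their proof combines Voronoi summation with the Kuznetsov and Petersson formulae and a diophantine analysis of the resulting sums of Kloosterman sums.

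Most later work starts instead from the amplified pre-trace formula of Iwaniec and Sarnak \cite{IS}. For bounded $t$, and up to $\varepsilon$, the exponent $1/37$ was improved in this way to $1/22$ by Templier \cite{Te1}, to $1/20$ by Helfgott and Ricotta \cite{HR}, and to $1/12$ and then $1/6$ by Harcos and Templier \cite{HT1, HT2}; see \cite{Te2} for a hybrid bound. For trivial character, Khayutin, Nelson and Steiner \cite{KNS} reached $1/4$ by means of theta functions.

The simplest proofs we know of are those of Harcos and Templier. Besides the pre-trace formula they need three things: a reduction of $z$ to a point with good diophantine properties; separate counts of generic, upper triangular and parabolic matrices; and the bound $f(x+iy) \ll_{t,\varepsilon} N^{\varepsilon}(Ny)^{-1/2}$ for newforms, whose usual proof rests on a uniform Rankin--Selberg estimate and the theorem of Hoffstein and Lockhart \cite{HL}. The purpose of this note is to prove \eqref{BH} without any of these. By a Hecke eigenform we mean an eigenfunction of the operators $T_{\ell}$ with $(\ell, N) = 1$.

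\begin{theorem}\label{main}
Suppose that $N \geq 1$ is square-free and that $\chi$ is an even character modulo $N$. Then every $L^2$-normalized cuspidal Hecke eigenform $f$ of level $N$ and character $\chi$, of either of the two types above, satisfies
\begin{equation}\label{goal}
  |f(z)| \ll t^{\ast} N^{-1/16}\log(2t^{\ast}N)
\end{equation}
for all $z \in \mathbb{H}$, with an absolute implied constant.
\end{theorem}

This implies \eqref{BH}, and it includes oldforms and exceptional Maa{\ss} forms. The exponent of $N$ is weaker than in \cite{HT1, HT2, KNS}; the gain lies in the proof. From $\|f\|_p^p \leq \|f\|_{\infty}^{p-2}$ we also obtain

\begin{corollary}
For $f$ as in Theorem \ref{main} and $p \geq 2$ we have $\|f\|_p \ll_t N^{-\frac{p-2}{17p}}$.
\end{corollary}

The hybrid bound in \cite{BH} comes from interpolating between \eqref{BH} and a separate estimate in the eigenvalue aspect, which we neither use nor reprove. Theorem \ref{main} can replace \eqref{BH} in that interpolation.

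The idea of the proof is as follows. If $f(z)$ is large, the Hecke relations force $f$ to have mass in small discs around the Hecke translates of $z$. As the total mass is $1$, it suffices to show that these discs seldom overlap. An overlap produces an integral matrix which is upper triangular modulo $N$ and almost fixes $z$. The commutator $\alpha\beta - \beta\alpha$ of two such matrices has a determinant that is both small and divisible by $N$, so the commutator is nilpotent. This leaves two possibilities. Either the matrices commute and are diagonalizable, and then there are very few of them. Or there is a small non-zero nilpotent matrix, and then $z$ has height at least $2N^{-1/2}$ in some cusp. In the second case we use Fourier modes in place of discs: the mass of the $n$-th mode reappears in the mode $\ell n$ for many $\ell$, and so it must be small.

The individual devices have precedents. The amplifier on primes and their squares is that of \cite{IS}. Bounding mass by overlaps of Hecke translates, and confining the overlaps to a commutative algebra, goes back to Bourgain and Lindenstrauss \cite{BL} and Silberman and Venkatesh \cite{SV}; the second idea was applied to sup-norms on compact quotients in \cite[Section 6]{Te1}. Closest to our Section \ref{counting} is the work of Toma \cite{To}, who used the divisibility of the determinant of a commutator by the level, followed by a count of ideals and units, in division algebras. There no nilpotents can occur. For $\Gamma_0(N)$, a count comparable to Lemma \ref{count} was obtained by diophantine methods in \cite{HR}, and parabolic matrices are related to the height of $z$ in \cite{HT1}. The double counting behind \eqref{mass} below is the easy case of Soundararajan's argument against escape of mass \cite[Proposition 3.3]{So}. What we add is the observation that these two soft arguments complement each other: where a nilpotent obstructs the first, the second applies, and the mean value property makes it pointwise.

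Section \ref{prelim} fixes the notation and the amplifier. Section \ref{cusps} treats points that lie high in a cusp. Sections \ref{amplification} and \ref{counting} treat all other points, and Section \ref{end} collects the results. From now on all implied constants are absolute.

\section{Hecke operators and mean values}\label{prelim}

Let $R$ be the ring of integral matrices $\gamma = \left(\begin{smallmatrix} a & b\\ c & d\end{smallmatrix}\right)$ with $N \mid c$, and let $R(n)$ be the set of its elements of determinant $n \geq 1$. Thus $R(1) = \Gamma$, and $n\gamma^{-1} \in R(n)$ whenever $\gamma \in R(n)$. Put $k=0$ if $f$ is a Maa{\ss} form, and write
\begin{displaymath}
  (f|\gamma)(z) = \left(\frac{cz+d}{|cz+d|}\right)^{-k} f(\gamma z), \qquad \gamma \in GL_2^+(\mathbb{R}).
\end{displaymath}
Then $\chi(a) f|\gamma = f$ for $\gamma \in \Gamma$, so $|f|$ is $\Gamma$-invariant. For $(\ell, N) = 1$ the Hecke eigenvalue $\lambda(\ell)$ is defined by
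\begin{equation}\label{hecke}
  \sqrt{\ell}\,\lambda(\ell) f(z) = \sum_{\gamma \in \Gamma\backslash R(\ell)} \chi(a)\, (f|\gamma)(z) = \sum_{ad = \ell} \chi(a) \sum_{0 \leq b < d} f\left(\frac{az+b}{d}\right),
\end{equation}
where the last sum runs over the standard coset representatives.

For a prime $p \nmid N$ one has the Hecke relation $\lambda(p)^2 - \lambda(p^2) = \chi(p)$, so we can choose $\ell_p \in \{p, p^2\}$ with $|\lambda(\ell_p)| \geq 1/2$. Let
\begin{displaymath}
  \mathcal{L} := \{1\} \cup \{\ell_p : p \leq N^{1/8},\ p \nmid N\}, \qquad L := \#\mathcal{L}, \qquad P := 2t^{\ast}N.
\end{displaymath}
The elements $\ell$ of $\mathcal{L}$ are pairwise coprime, and
\begin{equation}\label{ampl}
  \ell \leq N^{1/4}, \qquad |\lambda(\ell)| \geq \frac{1}{2}, \qquad L \gg \frac{N^{1/8}}{\log P}.
\end{equation}
The last bound follows from Chebyshev's estimate if $N$ is large, since $N$ has $O(\log N)$ prime factors, and from $L \geq 1$ otherwise.

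Denote the hyperbolic distance by $\rho$, and let $\mathcal{D}(z)$ be the closed hyperbolic disc about $z$ of radius
\begin{displaymath}
  r := \frac{1}{20t^{\ast}}.
\end{displaymath}
Its area $V$ satisfies $V \asymp r^2$. For $z = x+iy$ it is a Euclidean disc of radius $y\sinh r$, lying between the heights $ye^{-r}$ and $ye^{r}$. The differential equation satisfied by $f$ is used only through the following lemma.

\begin{lemma}\label{mean}
There is a number $\omega$ with $|\omega| \geq 1/2$ such that
\begin{displaymath}
  \omega f(z) = \frac{1}{V}\int_{\mathcal{D}(z)} \left(\frac{\Im z}{\Im w}\right)^{k/2} f(w)\, d\mu(w)
\end{displaymath}
for all $z \in \mathbb{H}$. The factor $(\Im z/\Im w)^{k/2}$ is at most $2$ on $\mathcal{D}(z)$.
\end{lemma}

\textbf{Proof.} A holomorphic function $F$ has average $F(z)$ over $\mathcal{D}(z)$, as one sees in the disc model centred at $z$. So in the holomorphic case we can take $\omega = 1$. An eigenfunction $h$ of the Laplacian with eigenvalue $1/4+t^2$ has average $\omega h(z)$ over $\mathcal{D}(z)$, where $\omega$ depends only on $r$ and $t$; this is because a radial eigenfunction is determined by its value at the centre \cite[Section 1.8]{Iw}. Taking $h(w) = (\Im w)^{1/2+it}$ and $z = i$ gives $|\omega - 1| \leq e^{rt^{\ast}} - 1 < 1/2$. The last claim follows from $kr/2 \leq rt^{\ast} = 1/20$. \qed

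\section{The cusps}\label{cusps}

We begin with the cusp at infinity.

\begin{lemma}\label{infinity}
The bound \eqref{goal} holds if $z = x+iy$ with $y \geq 2N^{-1/2}$.
\end{lemma}

\textbf{Proof.} Write
\begin{displaymath}
  f(u+iv) = \sum_{n \neq 0} f_n(v) e^{2\pi i nu}, \qquad M_n(Y) := \int_Y^{\infty} |f_n(v)|^2 \frac{dv}{v^2}.
\end{displaymath}
If $\gamma \in \Gamma$ has $c \neq 0$, then $\Im w \cdot \Im \gamma w \leq c^{-2} \leq N^{-2}$ for all $w \in \mathbb{H}$. Hence the strip $0 \leq u < 1$, $v > 1/N$ injects into $\Gamma\backslash\mathbb{H}$, and Parseval's identity gives
\begin{equation}\label{parseval}
  \sum_{n \neq 0} M_n(1/N) \leq 1.
\end{equation}
If $(\ell, nN) = 1$, only $a=1$ contributes to the $n$-th Fourier coefficient of the right-hand side of \eqref{hecke}. Thus $\lambda(\ell) f_n(v) = \sqrt{\ell} f_{\ell n}(v/\ell)$, and so $|\lambda(\ell)|^2 M_n(Y) = M_{\ell n}(Y/\ell)$. Fix $Y = N^{-1/2}$. By \eqref{ampl} we obtain
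\begin{displaymath}
  M_n(Y) \leq 4M_{\ell n}(1/N) \qquad \text{for } \ell \in \mathcal{L},\ (\ell, n) = 1.
\end{displaymath}
An integer $m$ with $0 < |m| \leq P^2$ is coprime to all but $O(\log P)$ elements of $\mathcal{L}$, and in particular it is divisible by only $O(\log P)$ of them. Using this for $m = n$ and for $m = \ell n$, we deduce from \eqref{parseval} that
\begin{equation}\label{mass}
  L\sum_{0 < |n| \leq P} M_n(Y) \ll \sum_{0 < |n| \leq P} \Bigl(M_n(Y)\log P + \sum_{\ell \in \mathcal{L}} M_{\ell n}(1/N)\Bigr) \ll \log P.
\end{equation}

Now we insert the Fourier expansion into Lemma \ref{mean}. Each horizontal section of $\mathcal{D}(z)$ is an interval of length $O(ry)$, so the integral of $e^{2\pi i nu}$ over it is $O(c_n)$, where $c_n := \min(ry, 1/|n|)$. Since $ye^{-r} \geq Y$, Cauchy--Schwarz in $v$ gives
\begin{displaymath}
  |f(z)| \ll \frac{1}{r^2}\sum_{n \neq 0} c_n \int_{ye^{-r}}^{ye^r} |f_n(v)|\frac{dv}{v^2} \ll \frac{1}{r^2}\left(\frac{r}{y}\right)^{1/2} \sum_{n \neq 0} c_n M_n(Y)^{1/2}.
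\end{displaymath}
We have $\sum_{n \neq 0} c_n^2 \ll ry$ and $\sum_{|n| > P} c_n^2 \ll 1/P$. We apply Cauchy--Schwarz in $n$, with \eqref{mass} for $|n| \leq P$ and \eqref{parseval} for $|n| > P$, and find
\begin{displaymath}
  |f(z)| \ll \frac{1}{r}\left(\frac{\log P}{L}\right)^{1/2} + \frac{1}{r\,(rPy)^{1/2}} \ll t^{\ast}N^{-1/16}\log P + t^{\ast}N^{-1/4},
\end{displaymath}
as required. \qed

\medskip

To describe all cusps at once we use nilpotent matrices. For a real $2 \times 2$ matrix $\xi$ let $\|\xi\|^2$ be the sum of the squares of its entries, and put
\begin{displaymath}
  \|\xi\|_z := \|g^{-1}\xi g\|, \qquad \text{where } g \in GL_2^+(\mathbb{R}),\ gi = z.
\end{displaymath}
This does not depend on the choice of $g$. For $W \in GL_2^+(\mathbb{R})$ and $m \in \mathbb{R}$ we have
\begin{equation}\label{norm}
  \|W^{-1}\xi W\|_{W^{-1}z} = \|\xi\|_z, \qquad \left\|\left(\begin{smallmatrix} 0 & m\\ 0 & 0\end{smallmatrix}\right)\right\|_z = \frac{|m|}{\Im z}, \qquad |\det \xi| \leq \|\xi\|_z^2.
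\end{equation}
We call $z$ \emph{high} if $R$ contains a nilpotent $\nu \neq 0$ with $\|\nu\|_z \leq \frac{1}{2}\sqrt{N}$, and \emph{low} otherwise. The next lemma is a standard application of Atkin--Lehner operators (cf.\ \cite[Section 1]{AL}). It is the only place where $N$ has to be square-free.

\begin{lemma}\label{high}
The bound \eqref{goal} holds if $z$ is high.
\end{lemma}

\textbf{Proof.} Let $(A, C)^{\top}$ be a primitive integral vector in the kernel of $\nu$, and let $Q := N/(N, C)$. As $N$ is square-free, $(QA, C) = 1$, so there are integers $B, D$ with $QAD - BC = 1$. Put $W := \left(\begin{smallmatrix} QA & B\\ QC & QD\end{smallmatrix}\right)$. For $\gamma = \left(\begin{smallmatrix} a & b\\ c & d\end{smallmatrix}\right) \in R$ we compute
\begin{displaymath}
  W^{-1}\gamma W = \left(\begin{smallmatrix} QADa - BCd + QCDb - ABc &\ & BD(a-d) + QD^2b - B^2c/Q\\[3pt] QAC(d-a) - QC^2b + QA^2c &\ & QADd - BCa - QCDb + ABc\end{smallmatrix}\right).
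\end{displaymath}
Since $N$ divides $c$ and $QC$, this lies in $R$. Conjugation preserves volume, so $W^{-1}RW = R$. The upper left entry $\tilde{a}$ is congruent to $d$ modulo $Q$ and to $a$ modulo $N/Q$. Factor $\chi = \chi_Q\chi_{N/Q}$ and let $\tilde{\chi} := \bar{\chi}_Q\chi_{N/Q}$, which is again even. Then $\chi(a) = \chi_Q(\ell)\tilde{\chi}(\tilde{a})$ for $\gamma \in R(\ell)$ and $(\ell, N) = 1$. By \eqref{hecke} it follows that $f|W$ is an $L^2$-normalized cuspidal Hecke eigenform of level $N$ with character $\tilde{\chi}$, eigenvalues $\bar{\chi}_Q(\ell)\lambda(\ell)$, and the same $k$ and $t$.

The nilpotent matrix $W^{-1}\nu W \in R$ annihilates $(1, 0)^{\top}$, so it equals $\left(\begin{smallmatrix} 0 & m\\ 0 & 0\end{smallmatrix}\right)$ with an integer $m \neq 0$. By \eqref{norm} the point $W^{-1}z$ has imaginary part $|m|/\|\nu\|_z \geq 2N^{-1/2}$. Since $|f(z)| = |(f|W)(W^{-1}z)|$, it remains to apply Lemma \ref{infinity} to $f|W$. \qed

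\section{Amplification}\label{amplification}

For $z \in \mathbb{H}$ and $n \geq 1$ let
\begin{displaymath}
  S(z, n) := \{\gamma \in R(n) : \rho(\gamma z, z) \leq 1/10\}, \qquad K(z) := \max_{\ell, \ell' \in \mathcal{L}} \# S(z, \ell\ell').
\end{displaymath}
The following inequality takes the place of the amplified pre-trace formula.

\begin{lemma}\label{overlap}
For every $z \in \mathbb{H}$ we have $|f(z)|^2 \ll (t^{\ast})^2 K(z)/L$.
\end{lemma}

\textbf{Proof.} For $\ell \in \mathcal{L}$ let $m_{\ell}(w)$ be the number of $\alpha \in R(\ell)$ with $w \in \mathcal{D}(\alpha z)$. This is a $\Gamma$-invariant function of $w$, and for $\Gamma$-invariant $h \geq 0$ unfolding gives
\begin{equation}\label{unfold}
  \int_{\Gamma\backslash\mathbb{H}} h\, m_{\ell}\, d\mu = 2\sum_{\alpha \in \Gamma\backslash R(\ell)} \int_{\mathcal{D}(\alpha z)} h\, d\mu.
\end{equation}
By \eqref{hecke}, \eqref{ampl}, Lemma \ref{mean} and \eqref{unfold} we have
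\begin{displaymath}
  |f(z)| \leq \frac{2}{\sqrt{\ell}} \sum_{\alpha \in \Gamma\backslash R(\ell)} |f(\alpha z)| \ll \frac{1}{V}\int_{\Gamma\backslash\mathbb{H}} |f|\,\frac{m_{\ell}}{\sqrt{\ell}}\, d\mu.
\end{displaymath}
We sum over $\ell \in \mathcal{L}$ and use Cauchy--Schwarz with $\|f\|_2 = 1$. A second application of \eqref{unfold} then yields
\begin{equation}\label{cs}
  L^2|f(z)|^2 \ll \frac{1}{V^2}\sum_{\ell, \ell' \in \mathcal{L}} \int_{\Gamma\backslash\mathbb{H}} \frac{m_{\ell}\, m_{\ell'}}{\sqrt{\ell\ell'}}\, d\mu \leq \frac{2}{V}\sum_{\ell, \ell' \in \mathcal{L}} \frac{I(\ell, \ell')}{\sqrt{\ell\ell'}}.
\end{equation}
Here $I(\ell, \ell')$ counts the pairs $(\alpha, \beta)$ such that $\mathcal{D}(\alpha z)$ meets $\mathcal{D}(\beta z)$, with $\alpha \in R(\ell)$ and $\beta$ in a fixed set of representatives for $\Gamma\backslash R(\ell')$.

For each such pair $\ell'\beta^{-1}\alpha \in S(z, \ell\ell')$, because $2r \leq 1/10$. So $\beta^{-1}\alpha$ takes at most $K(z)$ values. If $\ell = \ell'$, there are $\sum_{d \mid \ell} d \leq 2\ell$ choices for $\beta$, whence $I(\ell, \ell) \leq 2\ell K(z)$. If $\ell \neq \ell'$, then $(\ell, \ell') = 1$ and $\beta^{-1}\alpha$ determines the pair. Indeed, if $\beta^{-1}\alpha = \beta_1^{-1}\alpha_1$, then $\beta_1\beta^{-1} = \alpha_1\alpha^{-1}$ has determinant $1$ and lies in $\frac{1}{\ell'}R \cap \frac{1}{\ell}R = R$. It is therefore in $\Gamma$, which forces $\beta_1 = \beta$ and $\alpha_1 = \alpha$. Thus $I(\ell, \ell') \leq K(z)$ in this case.

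Since $\sum_{\ell \in \mathcal{L}} \ell^{-1/2} \leq \sum_{j \leq L} j^{-1/2} \leq 2\sqrt{L}$, the last sum in \eqref{cs} is at most $6LK(z)$. The lemma follows from $V \asymp (t^{\ast})^{-2}$. \qed

\section{Counting matrices}\label{counting}

It remains to bound $K(z)$ at low points. We write $\tau$ for the divisor function.

\begin{lemma}\label{count}
If $z$ is low and $n \leq \sqrt{N}$, then $\# S(z, n) \leq 6\tau(n)$.
\end{lemma}

\textbf{Proof.} Fix $g$ with $gi = z$. If $\alpha \in S(z, n)$ moves $z$ by the distance $\rho \leq 1/10$, the Cartan decomposition gives $g^{-1}\alpha g = \sqrt{n}\,\kappa_1 \operatorname{diag}(e^{\rho/2}, e^{-\rho/2})\kappa_2$ with $\kappa_1, \kappa_2 \in SO(2)$. Hence $\|\alpha\|_z^2 = 2n\cosh\rho$, and
\begin{equation}\label{rotation}
  g^{-1}\alpha g = \sqrt{n}\,(\kappa + E), \qquad \kappa \in SO(2), \quad \|E\| \leq 1/10.
\end{equation}

We first show that any two elements $\alpha, \beta$ of $S(z, n)$ commute. Let $\nu := \alpha\beta - \beta\alpha \in R$. Rotations commute with each other, so \eqref{rotation} gives
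\begin{displaymath}
  \|\nu\|_z \leq n\left(\frac{2}{10} + \frac{2}{10} + \frac{2}{100}\right) \leq \frac{1}{2}\sqrt{N},
\end{displaymath}
and $|\det\nu| < N$ by \eqref{norm}. Modulo $N$ the matrices $\alpha$ and $\beta$ are upper triangular, so $\nu$ is strictly upper triangular and $N \mid \det\nu$. Therefore $\det\nu = 0$. As $\nu$ also has trace zero, it is nilpotent, and as $z$ is low, $\nu = 0$.

There are at most two scalar matrices in $S(z, n)$, so we may suppose that it contains a non-scalar $\alpha$. If $\alpha$ had a double eigenvalue $m$, then $m$ would be an integer with $m^2 = n$, and $\alpha - m$ would be a non-zero nilpotent element of $R$. Matrices of trace zero are orthogonal to scalars, so we would have
\begin{displaymath}
  \|\alpha - m\|_z^2 = \|\alpha\|_z^2 - 2n \leq 2n\bigl(\cosh\tfrac{1}{10} - 1\bigr) \leq N/4,
\end{displaymath}
which is impossible for low $z$. Thus the eigenvalues of $\alpha$ are distinct. Let $\mathbb{K}$ be the field they generate.

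In an eigenbasis of $\alpha$ over $\mathbb{K}$, each $\beta \in S(z, n)$ takes the form $\operatorname{diag}(\theta, n/\theta)$, where $\theta$ and $n/\theta$ are algebraic integers in $\mathbb{K}$. By \eqref{rotation} both have absolute value at most $\frac{11}{10}\sqrt{n}$. It suffices to count the possible $\theta$. If $\mathbb{K} = \mathbb{Q}$, then $\theta \mid n$, which leaves at most $2\tau(n)$ choices. Otherwise $\mathbb{K}$ is quadratic and $n/\theta$ is the conjugate of $\theta$, so $\theta$ generates one of the at most $\tau(n)$ ideals of norm $n$. If $\theta_1$ and $\theta_2$ generate the same ideal, then $\theta_1/\theta_2 = \theta_1 \cdot (n/\theta_2)/n$ is a unit of norm $1$ whose trace is an integer of absolute value at most $2(\frac{11}{10})^2 < 3$. Such a unit is a root of unity, and $\mathbb{K}$ contains at most six of these. \qed

\section{Proof of Theorem \ref{main}}\label{end}

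If $z$ is high, then \eqref{goal} is Lemma \ref{high}. Suppose that $z$ is low. For $\ell, \ell' \in \mathcal{L}$ we have $\ell\ell' \leq \sqrt{N}$ and $\tau(\ell\ell') \leq 9$, so $K(z) \leq 54$ by Lemma \ref{count}. Lemma \ref{overlap} and \eqref{ampl} now give
\begin{displaymath}
  |f(z)| \ll t^{\ast}L^{-1/2} \ll t^{\ast}N^{-1/16}(\log P)^{1/2},
\end{displaymath}
so \eqref{goal} holds in this case as well. \qed

\end{document}
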